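\documentclass[final]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\begin{frontmatter}

\title{Rectangle Visibility Representations of All 1-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a rectangle visibility representation the vertices of a graph are
disjoint axis-parallel rectangles, and adjacent vertices see each
other horizontally or vertically. A graph is 1-planar if it can be
drawn with at most one crossing per edge. Brandenburg represented all
1-planar graphs by \textsf{T}-shaped polygons and conjectured that
rectangles suffice for those with $4n-8$ edges.

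We prove that rectangles suffice for every 1-planar graph. The
representation fits on a $2n\times 2n$ grid and is obtained from a
1-planar embedding in linear time. Quadratic area is necessary, and
the result extends neither to flat rectangles nor to strong
visibility.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Visibility representations describe a graph by disjoint objects in
the plane, one for each vertex, and by unobstructed lines of sight
for the edges. In the \emph{weak} version adjacent vertices must see
each other. In the \emph{strong} version no other pairs may do so.
We use the weak version unless we say otherwise.

Horizontal bars with vertical lines of sight represent exactly the
planar graphs \cite{rt86,tt86,w85}. Axis-parallel rectangles with
horizontal and vertical lines of sight go beyond planarity. Such
\emph{rectangle visibility graphs} have at most $6n-20$ edges
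\cite{hsv99} and are NP-hard to recognize \cite{s96}. They include
the $k$-trees for $k\le 4$ and the graphs of maximum degree four
\cite{bdhs97}.

The 1-planar graphs have at most $4n-8$ edges and are natural
candidates for a representation by rectangles. Biedl, Liotta and
Montecchiani \cite{blm16} characterized the 1-planar embeddings that
such a representation can preserve by three forbidden
configurations. They found 3-connected 1-planar graphs for which no
1-planar embedding can be preserved, and they represented every
4-connected 1-planar graph up to one missing edge. Every 1-planar
embedding can be preserved by general orthogonal polygons, but these
may need $\Omega(n)$ reflex corners \cite{ddelmmw18}. A constant
number suffices in the 3-connected case \cite{ddelmmw18,lmt21}.

Simpler objects are known to suffice if the embedding may change.
Liotta and Montecchiani \cite{lm16} represented the IC-planar graphs,
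a subclass of the 1-planar graphs, by \textsf{L}-shapes in four
orientations. They asked whether \textsf{L}-, \textsf{T}- and
$+$-shapes suffice for all 1-planar graphs. Brandenburg \cite{b17}
showed that \textsf{T}-shapes alone do, and that flat rectangles
suffice for IC-planar graphs. He conjectured that the 1-planar graphs
with $4n-8$ edges are rectangle visibility graphs. Other
representations of all 1-planar graphs let lines of sight pass
through bars \cite{b14,ekllmw14} or place rectangles in three
dimensions \cite{abkm17}. To our knowledge, the \textsf{T}-shape
theorem has remained the best result for opaque objects in the plane.

Our results are as follows.

\begin{theorem}\label{thm:main}
Every 1-planar graph with $n$ vertices has a rectangle visibility
representation with all corners in $\{1,\ldots,2n\}^2$. Given a
1-planar embedding, such a representation can be found in $O(n)$
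time.
\end{theorem}

\begin{theorem}\label{thm:area}
For every $m\ge1$ there is a 1-planar graph with $15m+9$ vertices
such that each of its rectangle visibility representations with
integer corners has width and height at least $m/5$.
\end{theorem}

\begin{theorem}\label{thm:strong}
There is a 1-planar graph without a strong rectangle visibility
representation.
\end{theorem}

Theorem~\ref{thm:main} replaces the \textsf{T}-shapes of \cite{b17}
by the simplest of all shapes, with the same asymptotic time and
area. It proves Brandenburg's conjecture without any assumption on
the number of edges. There is no conflict with \cite{blm16}, because
our lines of sight may be crossed many times.
Theorems~\ref{thm:area} and~\ref{thm:strong} show that neither the
order of the area nor the version of visibility can be improved.

Several ingredients of the construction are known. The augmentation
with parallel edges follows \cite{b14,b17}. Splitting a triangulated
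planarization at its separating triangles and drawing the pieces from
rectangular duals is the approach of \cite{blm16}. Inserting small
rectangles where they see a prescribed clique is in the spirit of the
layout of $k$-trees in \cite{bdhs97}. The new step is a
\emph{lifting} operation, in which a vertex and a crossing point
exchange their places in a rectangular dual. With it, every piece can
be inserted at any point that sees its two or three vertices of
attachment, and it supplies such points for all later pieces.

Sect.~\ref{sect:prelim} fixes the notation and Sect.~\ref{sect:skel}
decomposes a 1-planar graph into pieces. We draw one piece in
Sect.~\ref{sect:prime} and prove Theorem~\ref{thm:main} in
Sect.~\ref{sect:main}. Theorems~\ref{thm:area} and~\ref{thm:strong}
are proved in Sect.~\ref{sect:lower}, and Sect.~\ref{sect:shapes}
deals with other shapes.

\section{Preliminaries}\label{sect:prelim}

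Graphs are finite and simple, whereas multigraphs may have parallel
edges but no loops. As usual, two crossing edges of a 1-planar
drawing have four distinct endvertices. An embedding is given by its
planarization, in which the crossing points are vertices of degree
four.

A \emph{layout} assigns to each vertex $v$ a closed axis-parallel
rectangle $R(v)$ of positive width and height, so that the rectangles
are pairwise disjoint. A point is \emph{free} if it lies in no
rectangle and on no line that contains a side of a rectangle. A free
point \emph{sees} $v$ in one of the four axis directions if $R(v)$ is
the first rectangle hit by the ray in that direction.

\begin{definition}
A \emph{port} for a set of two vertices is a free point that sees
them in opposite directions. A port for a set of three vertices is a
free point that sees all three.
\end{definition}

All points close to a port are ports for the same set. Hence a pair
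has a port if and only if there is a line of sight of positive width
between its rectangles, in which case the two vertices \emph{see each
other}. A layout is a \emph{rectangle visibility representation} of a
graph if every edge has a port. Visibility between vertices depends
only on the order of the $x$-coordinates and of the $y$-coordinates
of the sides, and it is preserved when other rectangles are deleted.

Two sets with disjoint interiors are \emph{in contact} if they share
a segment of positive length. We use the classical theorem on
rectangular duals \cite{kk85} in its algorithmic form
\cite{h93,kh97}.

\begin{proposition}\label{prop:dual}
Let $T$ be a plane graph with at least one inner vertex, whose outer
face is bounded by a 4-cycle $(v_1,v_2,v_3,v_4)$. Suppose that all
inner faces are triangles and that every 3-cycle bounds a face. Then
some box $[0,W]\times[0,H]$ can be dissected into rectangles $D(v)$,
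one for each inner vertex $v$, such that
\begin{itemize}
\item no four rectangles have a common point,
\item $D(v)$ and $D(w)$ are in contact if and only if $v$ and $w$ are
adjacent, and
\item $D(v)$ touches the left, top, right or bottom side of the box
if and only if $v$ is adjacent to $v_1$, $v_2$, $v_3$ or $v_4$,
respectively.
\end{itemize}
A dissection with integer coordinates bounded by $O(|V(T)|)$ can be
computed in linear time.
\end{proposition}

We also use that a planar triangulation can be split along all its
separating triangles in linear time. The result is the \emph{4-block
tree}, whose nodes are the pieces and whose edges are the separating
triangles \cite{k97,cd23}.

\section{Skeletons of 1-Planar Graphs}\label{sect:skel}

We first replace the 1-planar graph by a planar multigraph in which
the crossings appear as quadrangular faces. A \emph{diagonal} of a
quadrangle is a pair of opposite vertices.

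\begin{definition}
A \emph{skeleton} is a connected multigraph, embedded in the sphere
without crossings, such that
\begin{itemize}
\item[(S1)] every face is bounded by a cycle of length three or four,
and
\item[(S2)] no diagonal of a quadrangular face is joined by an edge,
and no two quadrangular faces have a common diagonal.
\end{itemize}
Its \emph{demands} are the pairs of distinct vertices on a common
face and the vertex sets of the triangular faces. A skeleton is
\emph{prime} if it has no parallel edges and every 3-cycle bounds a
face.
\end{definition}

\begin{lemma}\label{lem:skeleton}
Let $G$ be a connected graph with $n\ge2$ vertices and a 1-planar
embedding. In $O(n)$ time one can compute a skeleton of size $O(n)$
that contains the vertices of $G$ and has every edge of $G$ as a
demand.
\end{lemma}

\begin{proof}
For each pair of crossing edges $\{p,r\}$ and $\{q,s\}$, draw a cycle
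$(p,q,r,s)$ of four new edges closely along the crossing edges, even
if this creates parallel edges. Delete the crossing pair and mark the
resulting quadrangular face. This gives a connected multigraph
without crossings. Put a new vertex into each unmarked face and join
it to every occurrence of a vertex on the boundary walk. There are no
loops, so each new face is bounded by a 3-cycle, and (S1) holds.

Every edge of $G$ is now an edge or a diagonal. The diagonals are
pairwise distinct, since they come from distinct edges of the simple
graph $G$. If a diagonal $\{p,r\}$ of a face $(p,q,r,s)$ is joined by
an edge, split the face by a new edge $\{q,s\}$. Both pairs remain
demands, and $\{q,s\}$ is not a diagonal of another face. Thus (S2)
holds after one pass over the quadrangles. The faces to be split are
found by bucket sorting the edges and the diagonals.
\end{proof}

A \emph{hub} of a face is a new vertex inside the face that is joined
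to all its vertices.

\begin{lemma}\label{lem:decompose}
From a skeleton $S$ one can compute in linear time prime skeletons
$P_1,\ldots,P_k$ of linear total size, together with sets
$K_i\subseteq V(P_i)$, such that
\begin{enumerate}
\item every demand of $S$ is a demand of some $P_i$,
\item $K_1$ is an edge of $P_1$, and
\item for $i>1$ we have
$K_i=V(P_i)\cap\bigl(V(P_1)\cup\dots\cup V(P_{i-1})\bigr)$, and $K_i$
is the vertex set of an edge or of a triangular face both in $P_i$
and in some $P_j$ with $j<i$.
\end{enumerate}
The output includes pointers to these edges and faces.
\end{lemma}

\begin{proof}
By (S1), a cycle of two parallel edges has vertices on both sides.
\emph{Cut} the skeleton along it into two parts, each consisting of
one side with the two edges identified. When no parallel edges are
left, cut along the 3-cycles that bound no face. Here each part
consists of one side and a copy of the 3-cycle, which bounds a new
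face.

In both cases every face and every adjacent pair survives in a part,
and no new quadrangle or adjacent pair arises. So both parts are
skeletons and no demand is lost. Cuts of the first kind preserve the
sum of $|V|-2$ over all parts and produce parts with at least three
vertices. Cuts of the second kind preserve the sum of $|V|-3$ and
produce parts with at least four vertices. Hence there are linearly
many cuts, and the final parts are prime and have linear total size.

Maintain a tree on the parts. At a cut, link the two new parts and
label the link by the vertex set of the cycle. Reattach each older
link of the part being cut to a new part in which its label is still
an edge or a triangular face. By induction, the parts that contain a
given vertex form a subtree, and linked parts intersect exactly in
the label of their link. Root the final tree and list its nodes in
preorder. Let $K_i$ be the label of the link from $P_i$ to its
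parent, and let $K_1$ be any edge of the root. Then 1--3 hold.

For the running time, store $S$ as a set of faces whose sides are
glued in pairs. A class of $r\geq 2$ parallel edges divides the
sphere into $r$ lenses. Cutting along the whole class means gluing,
in each lens, the two sides that face the lens. This takes $O(r)$
time. Every other class lies within one lens and is not affected, so
the classes can be treated independently. The classes and their
cyclic orders are found by bucket sorting, and the parts by a graph
search. For each class, the $r$ parts with the reglued edges are
linked in a path.

Now add a hub to each quadrangle of a part without parallel edges.
This yields a triangulation. By (S2), every 3-cycle through a hub
bounds a face. So the separating triangles are exactly the 3-cycles
along which we must cut, and the 4-block tree gives the remaining
cuts in linear time.
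\end{proof}

\section{Rectangle Visibility Representation of Prime Skeletons}
\label{sect:prime}

Throughout this section $P$ is a prime skeleton with a \emph{root}
$K$. The root is an edge $\{a,c\}$ or a triangular face $\{a,b,c\}$,
and its vertices may be named in any order. They are thought of as
being far away.

\begin{definition}
A \emph{rooted layout} of $(P,K)$ is a layout of $V(P)\setminus K$
with a port for every demand that is not contained in $K$, under the
following convention. A ray that hits no rectangle sees $a$ if it
points to the left and $c$ if it points to the right. If $|K|=3$,
such a ray sees $b$ if it points downward.
\end{definition}

Let $f^+$ and $f^-$ be the two faces at the edge $\{a,c\}$, where
$f^-$ is the root face if $|K|=3$. Add hubs $z^+$ and $z^-$ to these
faces, add a hub to every other quadrangle, and delete the edge
$\{a,c\}$. Call the result $P^*$ and take $(a,z^+,c,z^-)$ as its
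outer face.

\begin{lemma}
The graph $P^*$ satisfies the hypotheses of
Proposition~\ref{prop:dual}.
\end{lemma}

\begin{proof}
It is simple, has an inner vertex, and its inner faces are triangles.
A 3-cycle without a hub bounds a triangular face of $P$. This face is
not incident to the edge $\{a,c\}$, so it is a face of $P^*$. Hubs
are pairwise non-adjacent, so any other 3-cycle consists of a hub and
two adjacent vertices of its face. By (S2) these two are consecutive
on the face, and the cycle bounds a face of $P^*$.
\end{proof}

Take the dissection of $[0,W]\times[0,H]$ from
Proposition~\ref{prop:dual} and extend it by
\begin{align*}
D(a)&=(-\infty,0]\times\mathbb{R}, & D(z^+)&=[0,W]\times[H,H+1],\\
D(c)&=[W,\infty)\times\mathbb{R}, & D(z^-)&=[0,W]\times[-1,0].
\end{align*}
We call all sets $D(v)$ \emph{tiles}. Two tiles are in contact if and
only if their vertices are adjacent in $P^*$, and no four tiles have
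a common point. A point of the box that lies in three tiles is a
\emph{junction}. The angles of the tiles at a junction are
$90^\circ$, $90^\circ$ and $180^\circ$, so the three tiles are
pairwise in contact. The segment shared by the two tiles with a right
angle is the \emph{stem} of the junction. Unit segments and unit
squares are always those of the integer grid.

\begin{lemma}\label{lem:tiles}
Let $f$ be a face of $P$ other than $f^+$ and $f^-$.
\begin{enumerate}
\item If $f$ is a triangle, then the tiles of its vertices meet in a
junction.
\item If $f$ is a quadrangle with hub $z$, then each side of $D(z)$
is contained in the tile of one vertex of $f$, and the vertices of a
diagonal belong to opposite sides.
\end{enumerate}
\end{lemma}

\begin{proof}
Tiles are products of intervals, so three pairwise intersecting tiles
have a common point. In the first case one of the tiles lies in the
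box, and so does the point.

In the second case every side of $D(z)$ is covered by other tiles,
and no tile is in contact with two of these sides. As $z$ has four
neighbors, there is exactly one for each side. The tiles at two
consecutive sides meet $D(z)$ in a junction, so their vertices are
adjacent. By (S2) they do not form a diagonal.
\end{proof}

We first construct a rooted layout for the root $\{a,c\}$. To
\emph{shrink} a tile means to move each side inward by $1/4$. For
$v\in V(P)\setminus\{a,c\}$ let $R(v)$ be the shrunk tile of $v$. The
tiles of the hubs stay empty. Choose the following \emph{standard
ports}.

\begin{itemize}
\item[(A)] For an edge $\{p,q\}\ne\{a,c\}$ of $P$, take the midpoint
of a unit segment of $D(p)\cap D(q)$.
\item[(B)] For a triangular face other than $f^\pm$, take the point
on the stem at distance $1/2$ from the junction. It sees two of the
vertices in the directions perpendicular to the stem. It sees the
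third one along the stem, because the junction is an integer point in
the relative interior of a side of the third tile.
\item[(C)] For both diagonals of a quadrangle other than $f^\pm$,
take the center of a unit square in the tile of its hub. This is a
port by Lemma~\ref{lem:tiles}.
\item[(D)] If $f^+$ is a triangle, then the tile of its third vertex
contains the top side of the box, and we take $(1/2,H+1/2)$ for this
face. If $f^-$ is a triangle, we take $(1/2,-1/2)$.
\end{itemize}

The coordinates of these ports, and of those chosen below, are
multiples of $1/2$, while the coordinates of all sides are odd
multiples of $1/4$. So no port lies on the line of a side. Apart from
the root, the only demands still without a port are the diagonals of
$f^+$ and $f^-$, if these faces are quadrangles.

Suppose that $f^+$ is a quadrangle. Then exactly two tiles in the box
touch its top side. Name their vertices $u$ and $v$ so that the
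bottom side of $D(u)$ is at least as high as that of $D(v)$. Write
$f^+=(\bar u,u,v,\bar v)$, where $\{\bar u,\bar v\}=\{a,c\}$. The
diagonals are $\{u,\bar v\}$ and $\{v,\bar u\}$.

\begin{lemma}\label{lem:u}
One vertical side of $D(u)$ is contained in $D(\bar u)$ and the other
one in $D(v)$. The tile $D(u)$ does not touch the bottom side of the
box.
\end{lemma}

\begin{proof}
The tile $D(u)$ contains a top corner of the box, and $u$ is not
adjacent to $\bar v$ by (S2). Together with the choice of $u$ this
gives the first claim. If $D(u)$ touched the bottom side, then so
would $D(v)$, and these two tiles would fill the box. Then $P$ would
have only the four vertices of $f^+$. As no diagonal is an edge, $P$
would be a 4-cycle. Its two faces would have the same diagonals,
contrary to (S2).
\end{proof}

\begin{definition}
To \emph{lift} $u$ means to replace $R(u)$ by the shrunk tile
$D(z^+)$, so that $D(u)$ becomes empty. If $f^-$ is a quadrangle,
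define $u'$ and $v'$ symmetrically at the bottom of the box. To
\emph{lower} $u'$ means to replace $R(u')$ by the shrunk tile
$D(z^-)$.
\end{definition}

An example is shown in Fig.~\ref{fig:lift}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\begin{scope}
 \fill[gray!25] (0,0) rectangle (4,1);
 \fill[gray!25] (1,1) rectangle (3,2);
 \fill[gray!25] (0,2) rectangle (4,3);
 \foreach \y in {-1,0,1,2,3,4} \draw (0,\y)--(4,\y);
 \draw (1,1)--(1,2) (3,1)--(3,2) (2,2)--(2,3);
 \draw[very thick] (0,-1.2)--(0,4.2) (4,-1.2)--(4,4.2);
 \node at (-0.4,1.5) {$a$}; \node at (4.4,1.5) {$c$};
 \node at (2,0.5) {$b$}; \node at (2,1.5) {$w$};
 \node at (1,2.5) {$u$}; \node at (3,2.5) {$v$};
 \node at (2,3.5) {$z^+$}; \node at (2,-0.5) {$z^-$};
 \node at (2,-1.6) {(a)};
\end{scope}
\begin{scope}[xshift=6.5cm]
 \foreach \y in {0.5,1.5,2.5,3.5} \draw (0,\y)--(4,\y);
 \draw (0.5,0.75)--(0.5,3.25) (1.5,0.75)--(1.5,3.25)
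       (2.5,1.75)--(2.5,2.25) (3.5,0.75)--(3.5,3.25);
 \draw[fill=gray!25] (0.25,0.25) rectangle (3.75,0.75);
 \draw[fill=gray!25] (1.25,1.25) rectangle (2.75,1.75);
 \draw[fill=gray!25] (2.25,2.25) rectangle (3.75,2.75);
 \draw[fill=gray!25] (0.25,3.25) rectangle (3.75,3.75);
 \draw[very thick] (0,-1.2)--(0,4.2) (4,-1.2)--(4,4.2);
 \node at (-0.4,1.5) {$a$}; \node at (4.4,1.5) {$c$};
 \node at (2,0.5) {$b$}; \node at (2,1.5) {$w$};
 \node at (2,3.5) {$u$}; \node at (3,2.5) {$v$};
 \node at (2,-1.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The tiles for the triangular prism, which is a skeleton
of the complete graph on six vertices. The two unnamed tiles belong
to hubs. (b) The layout after shrinking the tiles and lifting $u$.}
\label{fig:lift}
\end{figure}

\begin{lemma}\label{lem:lift}
Lift $u$ if $f^+$ is a quadrangle, and lower $u'$ if $f^-$ is a
quadrangle. The result is a rooted layout of $(P,\{a,c\})$.
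\end{lemma}

\begin{proof}
Consider the lifting first. Since $f^+$ is a quadrangle, no standard
port uses a line of sight through $D(z^+)$. So the new rectangle
blocks nothing, and only the ports of demands that contain $u$ can be
affected. An upward ray that saw $u$ before still sees $u$, since it
passes through the empty tile $D(u)$ and then hits the new rectangle.

By Lemma~\ref{lem:u}, every neighbor of $u$ in $P^*$ other than
$\bar u$, $v$ and $z^+$ is in contact with the bottom side of $D(u)$.
Hence a port of type (A) sees $u$ upward unless its edge is
$\{u,\bar u\}$ or $\{u,v\}$, and a port of type (C) always does. No
port of type (D) involves $u$. Consider a port of type (B). If $D(u)$
has the angle $180^\circ$ at the junction, then the junction is on a
side that is in contact with two tiles. This is the bottom side, and
$u$ is seen upward. Otherwise the stem lies on a side of $D(u)$.
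Either this is the bottom side and $u$ is seen upward, or it is the
side contained in $D(v)$, since the half-plane $D(\bar u)$ has no
corner. In the latter case the face is $\{u,v,w\}$ for some $w$.

It remains to give ports for these exceptional demands and for the
two diagonals of $f^+$.
\begin{itemize}
\item For $\{u,a\}$ take $(0,H+1/2)$, and for $\{u,c\}$ take
$(W,H+1/2)$.
\item For $\{u,v\}$ take the midpoint of a unit segment on the top
side of $D(v)$.
\item For $\{v,\bar u\}$ take the center of a unit square of $D(u)$.
By Lemma~\ref{lem:u} it sees $v$ and $\bar u$ in the two horizontal
directions.
\item If $\{u,v,w\}$ is a triangular face, then $w\neq\bar u$ by
(S2), so $D(w)$ is in contact with the bottom side of $D(u)$. Take
the center of a unit square of $D(u)$ whose bottom side lies in
$D(w)$. It sees $u$ upward, $w$ downward and $v$ horizontally.
\end{itemize}

The lowering is symmetric, and we check that the two operations are
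compatible. By Lemma~\ref{lem:u} and its mirror image,
$u\notin\{u',v'\}$ and $u'\notin\{u,v\}$. So the only port in the
above list that can involve $u'$ is the last one, with $w=u'$. It
sees $u'$ downward and therefore survives the lowering. Likewise, the
only new port of the lowering that can involve $u$ is the one for a
face $\{u',v',u\}$. Its upward ray enters $D(u)$ and continues to the
lifted rectangle of $u$.
\end{proof}

Algorithm PRIME-DRAWER collects these steps and adds one for
triangular roots.

\begin{algorithm}
\caption{PRIME-DRAWER}
\KwIn{A prime skeleton $P$ with root $K=\{a,c\}$ or $K=\{a,b,c\}$.}
\KwOut{A rooted layout of $(P,K)$ with its ports.}
Construct $P^*$ and compute its tiles.\;
Shrink the tiles of $V(P)\setminus\{a,c\}$ and choose the standard
ports.\;
\lIf{$f^+$ is a quadrangle}{lift $u$ and update the ports}
\lIf{$f^-$ is a quadrangle}{lower $u'$ and update the ports}
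\lIf{$|K|=3$}{delete $R(b)$ and the ports of the demands inside $K$}
\end{algorithm}

\begin{lemma}\label{lem:prime}
PRIME-DRAWER computes a rooted layout of $(P,K)$ in $O(|V(P)|)$ time.
The coordinates of all sides and ports are multiples of $1/4$ of
absolute value $O(|V(P)|)$.
\end{lemma}

\begin{proof}
The bounds follow from Proposition~\ref{prop:dual}, since each port
is read off from a constant number of tiles. For $|K|=2$ the layout
is correct by Lemma~\ref{lem:lift}.

Let $|K|=3$. If $V(P)=K$, there is nothing to show. Otherwise, since
$b$ is the only inner neighbor of $z^-$, we have
$D(b)=[0,W]\times[0,t]$ for some $t<H$. So $b$ is not lifted. No
vertex is lowered, and thus no rectangle lies below $R(b)$. The port
chosen for a demand that is not contained in $K$ lies in a tile other
than those of $a$, $b$, $c$ and $z^-$. Its $y$-coordinate is
therefore at least $t$, and it can see $b$ only downward. When $R(b)$
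is deleted, such a ray hits no rectangle and sees $b$ by our
convention. All other rays that we use are unchanged.
\end{proof}

\section{Rectangle Visibility Representation of 1-Planar Graphs}
\label{sect:main}

Algorithm RV-DRAWER inserts the prime skeletons one after another,
each as a very small copy next to the port of its root. We may assume
that $G$ is connected and has at least two vertices, since layouts of
the components can be placed side by side.

\begin{algorithm}
\caption{RV-DRAWER}
\KwIn{A connected graph $G$ with a 1-planar embedding.}
\KwOut{A rectangle visibility representation of $G$.}
Compute a skeleton $S$ by Lemma~\ref{lem:skeleton}.\;
Compute $(P_1,K_1),\ldots,(P_k,K_k)$ by Lemma~\ref{lem:decompose}.\;
Draw $K_1$ as two squares side by side and store a port between
them.\;
\For{$i=1,\ldots,k$}{
  Let $\pi=(x,y)$ be the stored port of $K_i$.\;
  Let $a,c$ be the vertices of $K_i$ that $\pi$ sees in opposite
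  directions, and let $b$ be the third vertex, if any.\;
  Compute a rooted layout of $(P_i,K_i)$ by PRIME-DRAWER.\;
  Rotate or reflect it so that the directions of its root vertices
  become those in which $\pi$ sees them.\;
  Choose $\eta>0$ smaller than every positive difference of two
  $x$-coordinates or two $y$-coordinates of the sides and stored
  ports drawn so far.\;
  Scale and translate the rooted layout and its ports into the open
  box $B=(x,x+\eta)\times(y,y+\eta)$, and store these ports.\;
}
Delete the rectangles of the vertices that are not in $G$.\;
Replace each coordinate of a remaining side by its rank.\;
\end{algorithm}

Theorem~\ref{thm:main} follows from the next lemma.

\begin{lemma}
RV-DRAWER computes a rectangle visibility representation of $G$ with
corners in $\{1,\ldots,2n\}^2$, and it can be implemented in $O(n)$
time.
\end{lemma}

\begin{proof}
We show by induction that after round $i$ we have a layout of
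$V(P_1)\cup\dots\cup V(P_i)$ and a stored port for every demand of
$P_1,\ldots,P_i$.

At the start of round $i$, the vertices of $P_i$ that are already
drawn are exactly those of $K_i$, and every demand contained in $K_i$
has a stored port. For $i=1$ this is the initialization. For $i>1$ it
holds because $K_i$ is an edge or a triangular face of an earlier
skeleton. Among any three axis directions two are opposite, so $a$,
$c$ and $b$ can be named as stated, and a suitable rotation or
reflection exists.

By the choice of $\eta$, no horizontal or vertical line through an
old stored port meets $B$. Hence these ports remain free and see the
same vertices as before. Moreover, $\pi$ is free, and no line through
an old side meets $B$ or separates $B$ from $\pi$. So $B$ is disjoint
from the old rectangles, and in the old layout every point of $B$
sees the same vertices in the same directions as $\pi$.

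Now consider a ray used by a port of the rooted layout. If it hits a
rectangle of the rooted layout, it does so inside $B$, where there is
no old rectangle. If it sees a root vertex by convention, then it
misses all new rectangles and has the direction in which $\pi$ sees
that vertex. So it really sees that vertex. This completes the
induction.

By Lemmas~\ref{lem:skeleton} and~\ref{lem:decompose}, every edge of
$G$ has a port after the last round. The last two steps preserve
visibility. They leave $n$ rectangles, and so at most $2n$ different
coordinates on each axis.

Only the order of the coordinates is needed. We keep the distinct
$x$-coordinates of sides and stored ports in a sorted linked list,
and likewise the $y$-coordinates. Sides and ports point to their
entries. By Lemma~\ref{lem:prime}, the coordinates of round $i$ can
be bucket sorted in $O(|V(P_i)|)$ time. Placing the layout in $B$
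amounts to splicing the two sorted sequences into the lists directly
after the entries of $x$ and $y$, so $\eta$ is never computed. The
ranks are obtained by one scan of each list. Since the $P_i$ have
total size $O(n)$, the running time is $O(n)$.
\end{proof}

\section{Area and Strong Visibility}\label{sect:lower}

Let $X(v)$ and $Y(v)$ be the open intervals obtained by projecting
the interior of $R(v)$ onto the two axes. In a rectangle visibility
representation, each edge $\{p,q\}$ is of exactly one of two kinds.
It is \emph{vertical} if $X(p)$ meets $X(q)$, and \emph{horizontal}
if $Y(p)$ meets $Y(q)$. The vertical edges form a planar graph. To
draw it, choose vertical segments of sight with distinct
$x$-coordinates and join their ends to the centers of the rectangles.

We begin with the area. Let $Q$ consist of three triangles
$p_1p_2p_3$, $q_1q_2q_3$ and $r_1r_2r_3$ and the edges $\{p_i,q_i\}$
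and $\{q_i,r_i\}$ for $i=1,2,3$. It is planar and has 15 edges and
six quadrangular faces. Add a pair of crossing edges in each of these
faces. In the resulting 1-planar graph $F$, the edges of $Q$ are
uncrossed, and each $p_i$ and each $r_i$ is adjacent to all $q_j$.

\begin{lemma}\label{lem:both}
In every rectangle visibility representation of $F$, some edge of $Q$
is horizontal and some edge of $Q$ is vertical.
\end{lemma}

\begin{proof}
By symmetry it suffices to refute that all edges of $Q$ are vertical.
Assume they are. In the planar drawing of the vertical edges, let
$\gamma$ be the closed curve of the triangle $q_1q_2q_3$. The other
two triangles lie on different sides of $\gamma$. Otherwise one side
would contain no part of $Q$, and a new vertex there, joined to
$q_1,q_2,q_3$, would give a planar graph with a $K_{3,3}$ minor. So
we may assume that $p_1,p_2,p_3$ are inside $\gamma$.

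The vertical line through the center of $R(p_i)$ meets $\gamma$ both
above and below this center. Hence it meets the interiors of at least
two of the rectangles $R(q_j)$, and at least two of the edges
$\{p_i,q_j\}$ are vertical. Together with the two triangles, this
gives at least 12 vertical edges on the six vertices $p_i,q_j$. By
planarity there are exactly 12. So each $p_i$ has exactly one
horizontal edge $\{p_i,q_{\varphi(i)}\}$ to the middle triangle, and
$\varphi(i)\ne i$ by assumption.

A map without a fixed point is not constant, so there are $i,j$ with
$\varphi(i)\ne\varphi(j)$. Then
$(p_i,p_j,q_{\varphi(i)},q_{\varphi(j)})$ is an induced 4-cycle in
the intersection graph of the intervals $X(\cdot)$. Interval graphs
have no such cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
For each edge of $Q$, add to $F$ a set of $m$ vertices adjacent to
its two ends. They can be drawn along this uncrossed edge, so the
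graph is 1-planar. It has $15m+9$ vertices.

Consider a representation with integer corners and height $h$. By
Lemma~\ref{lem:both}, some edge $\{p,q\}$ of $Q$ is horizontal. Let
$\ell$ be a vertical line that separates $R(p)$ from $R(q)$. Every
horizontal line of sight can be moved to one of $h$ half-integer
levels, and on each level a vertex sees at most two others. So at
most $4h$ vertices have a horizontal edge to $p$ or to $q$. Any other
common neighbor has vertical edges to both, so its rectangle meets
$\ell$. At most $h$ rectangles meet $\ell$. Hence $m\le5h$. The
argument for the width is symmetric.
\end{proof}

We turn to strong visibility, where any two vertices that see each
other are adjacent. Call a vertex $w$ \emph{uncut} for a pair
$\{p,q\}$ if none of the eight lines through the sides of $R(p)$ and
$R(q)$ meets the interior of $R(w)$. Then, for $s\in\{p,q\}$, the
interval $X(w)$ is contained in $X(s)$ or disjoint from it, and the
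same holds for $Y$. In particular, an uncut common neighbor sees $p$
and $q$ in different directions, since otherwise the nearer of the
two would hide the other.

\begin{lemma}\label{lem:uncut}
Let $p,q$ be vertices of a graph $G$ with a strong rectangle
visibility representation. Among any 25 components of $G-\{p,q\}$
there is one whose vertices are all uncut for $\{p,q\}$.
\end{lemma}

\begin{proof}
Shift one of the eight lines slightly, so that it contains no side
and still meets every rectangle whose interior it met before.
Consecutive rectangles along the shifted line see each other, so
their vertices form a path in $G$. Without $p$ and $q$ this path has
at most three parts. The eight lines therefore cut rectangles of at
most 24 components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take two vertices $p,q$ and 25 disjoint triangles, and join all
vertices of the triangles to $p$ and $q$. For each edge of each
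triangle, add 25 vertices of degree two adjacent to its ends.

This graph is 1-planar. For one triangle $u_1u_2u_3$, draw the wheel
with center $u_3$ and rim $(p,q,u_1,u_2)$, let $\{p,u_1\}$ cross
$\{q,u_2\}$ in the quadrangular face, and delete the uncrossed edge
$\{p,q\}$. Then $p$ and $q$ are on a common face, so 25 copies can be
drawn side by side. The edges of the triangles are uncrossed, and the
vertices of degree two are drawn along them.

Assume that there is a strong representation. By
Lemma~\ref{lem:uncut}, the vertices of some triangle $u_1u_2u_3$ are
uncut for $\{p,q\}$.

First, all $u_i$ see $p$ in the same direction. Indeed, suppose by
symmetry that $\{u_i,u_j\}$ is horizontal. Then $Y(u_i)$ and $Y(u_j)$
intersect, so both are contained in $Y(p)$ or both are disjoint from
it. In the first case $u_i$ and $u_j$ are on the same side of $p$,
for otherwise $p$ would block their edge. In the second case both are
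above $p$ or both are below it. The same holds for $q$. After a
rotation or reflection, all $u_i$ see $p$ to the left, and either all
see $q$ to the right or all see $q$ downward.

Next, for each pair $i\ne j$, Lemma~\ref{lem:uncut} gives a common
neighbor $w$ of $u_i$ and $u_j$ of degree two that is uncut for
$\{u_i,u_j\}$. We claim that $Y(w)\subseteq Y(p)$ and that $p$ is to
the left of $w$. If $w$ has a horizontal edge, say to $u_i$, then
$Y(w)\subseteq Y(u_i)\subseteq Y(p)$, and $p$ cannot lie between $w$
and $u_i$. If both edges of $w$ are vertical, then $Y(w)$ lies
between $Y(u_i)$ and $Y(u_j)$, and $X(w)\subseteq X(u_i)$. The claim
follows in both cases. Thus $w$ sees some vertex to the left. By the
same argument it sees some vertex in the direction in which the
triangle sees $q$. As the representation is strong, we obtain:
\begin{itemize}
\item[$(*)$] $w$ sees one of $u_i,u_j$ to the left, and the other one
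in the direction in which the triangle sees $q$.
\end{itemize}

\emph{Case 1: the triangle sees $q$ to the right.} By $(*)$ the
intervals $Y_i=Y(u_i)$ intersect pairwise. Number the vertices from
left to right. The lines of sight for $\{u_1,q\}$, $\{u_3,p\}$ and
$\{u_1,u_3\}$ are at heights
\[
\alpha\in Y_1\setminus(Y_2\cup Y_3),\qquad
\beta\in Y_3\setminus(Y_1\cup Y_2),\qquad
\mu\in(Y_1\cap Y_3)\setminus Y_2 .
\]
Then $\mu$ lies between $\alpha$ and $\beta$, say $\alpha<\mu<\beta$.
So $Y_3$ lies above $\alpha$ and $Y_1$ lies below $\beta$. The
interval $Y_2$ meets both and avoids $\alpha$, $\mu$ and $\beta$.
Hence $Y_2\subseteq(\alpha,\mu)\subseteq Y_1$ or
$Y_2\subseteq(\mu,\beta)\subseteq Y_3$. So $u_1$ hides $p$ from
$u_2$, or $u_3$ hides $q$ from $u_2$, a contradiction.

\emph{Case 2: the triangle sees $q$ downward.} Write
$X(u_i)=(\ell_i,r_i)$ and let $t_i$ be the upper end of $Y(u_i)$. If
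the vertex $w$ in $(*)$ sees $u_i$ to the left and $u_j$ downward,
then $Y(w)\subseteq Y(u_i)$ and $X(w)\subseteq X(u_j)$, and so
$r_i<r_j$ and $t_i>t_j$. We can therefore number the vertices so that
$r_1<r_2<r_3$ and $t_1>t_2>t_3$. Reflecting in the line $y=x$,
exchanging $p$ and $q$, and reversing the numbering preserves this
situation. So we may assume that $\{u_1,u_3\}$ is vertical, which
gives $\ell_3<r_1<r_2<r_3$.

Then $X(u_2)$ meets $X(u_3)$, and $u_2$ is above $u_3$ because
$t_2>t_3$. Since $u_2$ sees $q$, which is below $u_3$, we must have
$\ell_2<\ell_3$. Thus $X(u_2)$ contains the nonempty interval
$X(u_1)\cap X(u_3)$, and $u_2$ is below $u_1$ because $t_2<t_1$. So
$u_2$ blocks the edge $\{u_1,u_3\}$, a contradiction.
\end{proof}

\section{Other Shapes}\label{sect:shapes}

A representation by rectangles yields one by any other shape.

\begin{corollary}
Fix an orthogonal polygon $\sigma$, or a connected union of finitely
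many axis-parallel segments that is not contained in a line. Every
1-planar graph has a visibility representation by copies of $\sigma$
that are only translated and stretched along the axes.
\end{corollary}

\begin{proof}
Replace each rectangle from Theorem~\ref{thm:main} by a copy of
$\sigma$ with this rectangle as its bounding box. The copy is
connected and so has the same projections as the rectangle. Hence
every line of sight can be extended into the two rectangles at its
ends until it reaches the two copies.
\end{proof}

In particular, \textsf{L}-shapes of a single orientation suffice for
the question of Liotta and Montecchiani \cite{lm16}. Angelini et
al.~\cite{abkm17} asked whether every 1-planar graph has a visibility
representation by boxes that stand on a common plane. Erecting a box
of unit height on each rectangle shows that it does.

In the other direction, the flat rectangles that represent IC-planar
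graphs in \cite{b17} are too weak for 1-planar graphs. In that model
the vertices are bars on levels, and a horizontal line of sight joins
consecutive bars of one level.

\begin{lemma}
No graph with $n\ge4$ vertices and $4n-8$ edges has a flat rectangle
visibility representation.
\end{lemma}

\begin{proof}
With $k$ nonempty levels there are at most $n-k$ horizontal edges.
The vertical edges form a planar graph, which is bipartite if
$k\le2$. So there are at most $(n-3)+(3n-6)=4n-9$ edges if $k\ge3$,
and at most $(n-1)+(2n-4)<4n-8$ edges otherwise.
\end{proof}

There are 1-planar graphs with $4n-8$ edges for $n=8$ and all
$n\ge10$ \cite{bsw84}, so Theorem~\ref{thm:main} does not hold for
flat rectangles. Two questions remain.

\medskip
\noindent\textbf{Open problems}:
\begin{enumerate}
\item Is there a constant $k$ such that every 1-planar graph has a
rectangle visibility representation with at most $k$ crossings per
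edge? By \cite{blm16}, $k=1$ is not enough.
\item Which 1-planar graphs have a strong rectangle visibility
representation, and which have a flat one?
\end{enumerate}

\end{document}
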